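\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Relative MMP for adjoint foliated structures]{Special kinds of the relative minimal model program for adjoint foliated structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\nv}{\mathrm{ninv}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

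\begin{document}

\begin{abstract}
Birkar, Hacon--Xu and Hashizume gave two criteria for a log canonical pair to have a relative good minimal model. We extend both to adjoint foliated structures with parameter $t<1$, in every dimension and rank. We treat all log canonical structures with an algebraically integrable foliation, and arbitrary log canonical foliations on klt pairs. Both criteria fail at $t=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb{C}$.

Let $\pi\colon X\to Z$ be a projective morphism between normal quasi-projective varieties. Let $\F$ be a foliation on $X$, let $\Delta$ be a boundary $\R$-divisor with non-invariant part $\Delta^{\nv}$, and let $\M$ be a b-divisor which is NQC over $Z$. The reader may take $\M=0$. For $t\in[0,1]$ these data define an \emph{adjoint foliated structure} $\A_t$ in the sense of \cite{C1}, with canonical divisor
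\[
K_t=(1-t)(K_X+\Delta)+t(K_\F+\Delta^{\nv})+\M_X .
\]
We say that $\A_t$ \emph{satisfies $(*)$} if it is lc, $t<1$, and one of the following holds.
\begin{enumerate}
\item[(a)] $\F$ is algebraically integrable.
\item[(b)] $\A_0$ is klt, and $\A_s$ is lc for some $s\in(t,1]$.
\item[(c)] $\A_0$ is lc, and for some $s\in(t,1]$ the divisor $K_s$ is $\R$-Cartier and has an NQC Zariski decomposition over $Z$ (see \ref{sigma}).
\end{enumerate}
In (b) and (c) the leaves of $\F$ need not be algebraic. For example, if $\M=0$, $(X,\Delta)$ is klt and $(X,\F,\Delta^{\nv})$ is lc, then (b) holds for all $t<1$. We prove two theorems.

\begin{thm}[cf.~{\cite[Theorem 1.1]{Has}}]\label{main1}
Suppose that $\A_t$ satisfies $(*)$. Let $A\ge0$ be an $\R$-Cartier $\R$-divisor such that $\A_t$ stays lc when $A$ is added to its boundary, and such that $K_t+A\sim_{\R,Z}0$. If $K_t$ is pseudo-effective over $Z$, then $\A_t$ has a good minimal model over $Z$.
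\end{thm}

\begin{thm}[cf.~{\cite[Theorem 1.2]{Has}}]\label{main2}
Suppose that $\A_t$ satisfies $(*)$. Let $U\subset Z$ be an open subset such that $\pi^{-1}(U)$ is non-empty and meets every lc center of $\A_t$. If $\A_t$ has a good minimal model over $U$, then it has one over $Z$.
\end{thm}

For $\F=T_X$ and $\M=0$ these are the main theorems of Hashizume \cite{Has}, which go back to Birkar \cite{Bir} and Hacon--Xu \cite{HX} for rational boundaries. Liu--Xie \cite{LX2} proved them for NQC generalized pairs, and Hu--Liu \cite{HL} obtained versions without the NQC condition. For ordinary pairs the special hypotheses have recently become unnecessary, because good minimal models are now known to exist \cite{OAI,HJL}. For adjoint foliated structures they cannot be dropped (Example \ref{cusp}). The range $t<1$ is optimal: both theorems fail at $t=1$, even when $\F$ is induced by a smooth morphism (Example \ref{counter}).

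The closest earlier result with a foliation is \cite[Theorem 2.1.1]{C2}, the analogue of \cite{BCHM} for klt algebraically integrable structures. Without algebraic integrability, see \cite{CZ} for surfaces and \cite{Co} for corank one on threefolds.

For a general foliation we have no log smooth model to work on. Its place is taken by the following inequality. Here $a_t$ is the log discrepancy of $\A_t$ and $\sigma_E$ is Nakayama's asymptotic order of vanishing.

\begin{thm}\label{mono}
Let $\F$ be any foliation and let $0\le t<s\le1$. Suppose that $\A_0$ and $\A_t$ are lc, that $K_s$ is $\R$-Cartier, and that $K_t$ is pseudo-effective over $Z$. Then $K_s$ is pseudo-effective over $Z$, and for every prime divisor $E$ over $X$
\[
a_s(E)+\sigma_E(K_s)\le a_t(E)+\sigma_E(K_t).
\]
\end{thm}

Thus the log discrepancies of minimal models cannot increase with the parameter. Theorem \ref{mono} rests on a quantitative form of the pseudo-effectivity theorem of Campana--P\u{a}un \cite{CP}, which we prove with K\"ahler metrics (Theorem \ref{key}). It allows us to replace $K_t$ by the canonical divisor of a generalized pair. We record two applications.

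\begin{cor}\label{flip}
Suppose that $\A_t$ is lc, $t<1$ and $\F$ is algebraically integrable. If $\pi$ is a small birational morphism and $-K_t$ is $\pi$-ample, then the $K_t$-flip of $\pi$ exists.
\end{cor}

\begin{cor}\label{down}
Let $\F$ be any foliation and let $\M=0$. Suppose that $\A_0$ and $\A_s$ are lc and that $\A_s$ has a good minimal model over $Z$. Then so does $\A_t$, for every $t<s$ such that $K_t$ is pseudo-effective over $Z$.
\end{cor}

Unlike \cite{C2}, Corollary \ref{flip} does not assume that $X$ is potentially klt.

One would like Theorems \ref{main1} and \ref{main2} for every lc structure with $t<1$. We do not prove this. For an lc foliation with transcendental leaves on an lc pair which is not klt, we need the Zariski decomposition in (c), although we need no semi-ampleness of its positive part. Cases (a) and (c) and the corollaries use \cite{OAI,HJL}. Case (b) and Theorem \ref{mono} do not.

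Section \ref{sec2} contains definitions and the results that we quote. In Section \ref{sec3} we prove Theorem \ref{mono}. Section \ref{sec4} treats case (b) by passing to the base of the Iitaka fibration. Section \ref{sec5} completes the proofs and gives the examples.

\section{Preliminaries}\label{sec2}

\subsection{Notations and definitions}
Unless another base is named, the words ample, nef, big, semi-ample and pseudo-effective are meant over $Z$, and $\sim$ means $\sim_{\R,Z}$. A divisor is \emph{NQC} if it is a non-negative real combination of nef Cartier divisors. A b-divisor is NQC if it descends to an NQC divisor on some model.

\begin{say}[Singularities and models]
A foliation is a saturated subsheaf $\F\subset T_X$ closed under the Lie bracket. It induces a foliation $\F_W$ on each birational model $h\colon W\to X$. For a prime divisor $E\subset W$ put $\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ otherwise. We call $\F$ \emph{algebraically integrable} if it is the kernel of the differential of a dominant rational map. The invariant divisors are then the vertical ones.

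If $K_t$ is $\R$-Cartier, the \emph{log discrepancy} of $E$ is
\[
a_t(E)=1-t+t\epsilon(E)+\ord_E\bigl((1-t)K_W+tK_{\F_W}+\M_W-h^*K_t\bigr).
\]
It is affine in $t$, and $a_0$ is the log discrepancy of the generalized pair $(X,\Delta,\M)$. We call $\A_t$ \emph{lc} if $a_t\ge0$ and \emph{klt} if $a_t>0$. The \emph{lc centers} are the centers of the divisors with $a_t(E)=0$. The lc condition in Theorem \ref{main1} means that $a_t(E)\ge\ord_EA$ for all $E$.

Let $X\dashrightarrow X'$ be a birational map to a $\Q$-factorial variety projective over $Z$, which extracts only divisors with $a_t=0$. Give these divisors coefficient one in the transform of $\Delta$, and define $K'_t$ and $a'_t$ accordingly. Then $X'$ is a \emph{log minimal model} of $\A_t$ if $K'_t$ is nef and $a_t(E)<a'_t(E)$ for every contracted prime divisor $E\subset X$. It is a \emph{good minimal model} if $K'_t$ is also semi-ample. Compare \cite[Section 3]{CLMSX}.
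\end{say}

\begin{say}[Orders of vanishing]\label{sigma}
For a pseudo-effective $\R$-Cartier divisor $D$ put
\[
\sigma_E(D)=\sup_{H\text{ ample}}\ \inf\{\ord_E\Xi\mid 0\le\Xi\sim D+H\}\in[0,\infty].
\]
We write $\sigma_E(D/V)$ when the base is $V$. We use the basic properties in \cite[Chapter III]{Nak} and \cite[Section 3]{LX1}. The function $\sigma_E$ is homogeneous, subadditive and lower semicontinuous, and it vanishes on nef divisors. It is unchanged by birational pullback, and adding an effective exceptional divisor $F$ to a pullback increases it by $\ord_EF$.

A \emph{Zariski decomposition} of $D$ is a relation $h^*D\sim P+N$ on a resolution, with $P$ nef and $\ord_EN=\sigma_E(D)$ for all $E$ over $X$. We call it NQC or semi-ample if $P$ is. Put
\[
b_t(E)=a_t(E)+\sigma_E(K_t).
\]
By the negativity lemma, a log minimal model gives a Zariski decomposition of $K_t$ in which $P$ is the pullback of $K'_t$. Hence $a'_t=b_t$.
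\end{say}

\subsection{Results on divisors and models}

\begin{lem}\label{sub}
Let $h\colon W\to X$ be projective and birational with $W$ $\Q$-factorial. Let $D$ be $\R$-Cartier on $X$, and let $F$ be an $\R$-divisor on $W$ with $h_*F\ge0$.
\begin{enumerate}
\item If $h^*D-F$ is pseudo-effective, then so is $D$, and $\sigma_E(D)\le\sigma_E(h^*D-F)+\ord_EF$ for all $E$ over $X$.
\item If $D$ is pseudo-effective and $\ord_CF\le\sigma_C(D)$ for all prime divisors $C\subset W$, then $h^*D-F$ is pseudo-effective and equality holds in (1). If $D$ is big, so is $h^*D-F$.
\end{enumerate}
\end{lem}

\begin{proof}
The negative part of $F$ is exceptional, so we may assume that $W=X$ and $F\ge0$. Then (1) is subadditivity. In (2), fix $\lambda<1$. For a small ample $H$, every effective $\Xi\sim D+H$ contains $\lambda F$. Hence $D-\lambda F$ is pseudo-effective and $\sigma_E(D-\lambda F)\le\sigma_E(D)-\lambda\ord_EF$. Let $\lambda\to1$. If $D\sim H+\Xi$ with $H$ ample and $\Xi\ge0$, then $\Xi\ge F$, which gives the last claim.
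\end{proof}

\begin{lem}\label{degen}
Let $f\colon Y\to V$ be a contraction over $Z$ with $Y$ $\Q$-factorial. Let $N\ge0$ be a divisor whose vertical part is very exceptional over $V$, and such that $\sigma_C(N/V)=\ord_CN$ for its horizontal components $C$. If $f^*L+N$ is pseudo-effective, then so is $f^*L$, and $\sigma_E(f^*L+N)=\sigma_E(f^*L)+\ord_EN$ for all $E$.
\end{lem}

\begin{proof}
The divisor $N-\sum_C\sigma_C(N/V)C$ is effective, very exceptional, and a limit of movable divisors over $V$. It is zero by \cite[Lemma 3.3]{Bir}. So $\sigma_C(f^*L+N)\ge\sigma_C(N/V)=\ord_CN$ for all $C$, and Lemma \ref{sub} applies.
\end{proof}

\begin{lem}\label{approx}
Let $D$ be a big $\R$-Cartier divisor on $X$. There is an effective ample Cartier divisor $G$ with $\sigma_E(D)\le\ord_EG$ for all $E$ and with the following property. For every $\eta>0$ there is a resolution with $h^*D\sim P+N$, where $P$ is semi-ample, $N\ge0$, and $\ord_EN\le\sigma_E(D)+\eta\ord_EG$ for all $E$.
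\end{lem}

\begin{proof}
Pass to a resolution and write $D\sim H+C$ with $H$ ample and $C\ge0$. Choose $G$ whose pullback contains $C$. We may assume $\eta<1$. Let $D'$ be a $\Q$-divisor such that $D'-(1-\eta)D$ is ample and very small. There is a fixed ample $H_0$ such that $\mathcal J(\|mD'\|)\otimes\mathcal O(mD'+H_0)$ is generated over $Z$ for all divisible $m$. By subadditivity, $\ord_E\mathcal J(\|mD'\|)\le m\sigma_E(D')\le m\sigma_E(D)$. See \cite[Chapter 11]{Laz} for both facts. For large $m$ we have $D\sim(D'+H_0/m)+(\text{ample})+\eta C$. Now resolve the multiplier ideal.
\end{proof}

The same argument shows that a divisor on a smooth variety is nef if all its $\sigma_E$ vanish.

\begin{thm}\label{known}
Let $(W,\Gamma,\mathbf N)$ be a $\Q$-factorial NQC lc generalized pair over $Z$ such that $Q=K_W+\Gamma+\mathbf N_W$ is pseudo-effective.
\begin{enumerate}
\item If it is klt and $Q$ is big, then a $Q$-MMP with scaling of an ample divisor ends with a good minimal model.
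\item It has a $\Q$-factorial minimal model which extracts no divisor. This model is good if $\mathbf N$ descends to a semi-ample divisor on $W$.
\item If $Q$ is nef, and is semi-ample over an open set $U\subset Z$ whose preimage is non-empty and meets all lc centers, then $Q$ is semi-ample.
\end{enumerate}
\end{thm}

Part (1) is \cite{BCHM} with \cite[Lemma 4.4]{BZ}. Part (2) is the good minimal model theorem \cite{OAI}, in the form \cite[Theorem 1.1]{HJL}, combined with \cite[Theorem B]{TX}. Part (3) follows from the analogue of Theorem \ref{main2} for generalized pairs \cite{LX2}. A minimal model as in (1) or (2) contracts exactly the divisors with $\sigma_E(Q)>0$. Its log discrepancies exceed those of $(W,\Gamma,\mathbf N)$ by $\sigma_E(Q)$.

\section{Comparison of log discrepancies}\label{sec3}

\subsection{The log smooth case}
Nothing is assumed about the singularities of $\F$ in the next theorem.

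\begin{thm}\label{key}
Let $(W,\Gamma)$ be a log smooth pair projective over $Z$, with $\Gamma$ a boundary. Let $M$ be a nef $\R$-divisor and $\F$ a foliation on $W$. Put
\[
Q=K_W+\Gamma+M,\qquad \Lambda=K_\F+\Gamma^{\nv}+M.
\]
If $Q$ is pseudo-effective, then so is $\Lambda$, and for every prime divisor $E\subset W$
\[
\sigma_E(\Lambda)\le\sigma_E(Q)+(1-\epsilon(E))(1-\ord_E\Gamma).
\]
\end{thm}

The proof borrows two techniques. Bochner's formula for regularized Calabi--Yau metrics is used as in the work of Enoki and Guenancia \cite{Gue}. The use of an auxiliary Monge--Amp\`ere equation to bound a subharmonic function is modelled on Guo--Phong--Sturm \cite{GPS}. We also need Fujita approximations of the kind proposed by C.~Li \cite{Li}. We claim no novelty for the following lemma.

\begin{lem}\label{fujita}
Let $\Lambda$ be a big $\Q$-divisor on a smooth projective variety $W$ of dimension $n$, and let $\eta>0$. There is a resolution $\mu\colon W'\to W$ with $\mu^*\Lambda\sim_\Q P+N$, where $P$ is ample, $N\ge0$,
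\[
P^n>\tfrac12\vol(\Lambda)\quad\text{and}\quad (N+2K_{W'/W})\cdot P^{n-1}<\eta .
\]
We may take $\mu$ to be a log resolution of any given divisor.
\end{lem}

\begin{proof}
It is enough to find a nef and big $P$, since we can then blow up further and perturb. Write $K=\mu^*K_W$. By \cite[Corollary 3.4]{BFJ}, if $\beta$ is nef and bounded above by the pullback of a fixed ample class, then
\begin{equation}\label{siu}
\vol(\beta\pm xK)\ge\beta^n\pm nx\,K\cdot\beta^{n-1}-O(x^2),
\end{equation}
uniformly in $\beta$ and $\mu$. For a small rational $x>0$ take a Fujita approximation $\mu^*\Lambda-xK\sim_\Q P_0+N_0$ with $P_0^n\ge\vol(\Lambda-xK_W)-x^2$. By \eqref{siu}, the volume of $P_0+xK_{W'}$ is at least $\vol(\Lambda)-o(1)$ as $x\to0$. By \cite{BCHM}, on a higher model we have $P_0+xK_{W'}\sim_\Q P+N_1$, where $P$ is nef of the same volume, $N_1\ge0$ and $N_1\cdot P^{n-1}=0$.

By the negativity lemma $N=N_0+N_1-xK_{W'/W}$ is effective, and $\mu^*\Lambda\sim_\Q P+N$. Since $P^n\to\vol(\Lambda)$, the orthogonality estimate \cite[Theorem 4.1]{BDPP} gives $N\cdot P^{n-1}\to0$. Next, \eqref{siu} gives
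\[
P_0^n+x^2\ge\vol(P-xK)\ge P^n-nx\,K\cdot P^{n-1}-O(x^2).
\]
By the Khovanskii--Teissier inequality, $P_0\cdot P^{n-1}\ge P^n-xK\cdot P^{n-1}-O(x^2)$. Comparing this with $P^n=(P_0+xK_{W'})\cdot P^{n-1}$, we obtain $K_{W'/W}\cdot P^{n-1}=O(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $n=\dim W$ and let $r$ be the rank of $\F$.

\step1 We reduce to the case in which $W$ is projective and $\Lambda$ is big.

Raise the coefficients of the invariant components of $\Gamma$ to one. This does not change $\Lambda$ and does not increase the right hand side of the inequality. We may shrink $Z$ so that it is affine. Add a small ample divisor to $M$ and perturb the coefficients. By passing to the limit, we may assume that $M=H$ is an ample $\Q$-divisor, that $Q\sim_\Q\Xi\ge0$, and that
\[
\Gamma=(1-1/m)S+B,
\]
where $S$ is reduced and invariant and $B=\Gamma^{\nv}$ is rational with $\lfloor B\rfloor=0$. We have to show that $\Lambda$ is pseudo-effective and that
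\begin{equation}\label{goal}
\sigma_E(\Lambda)\le\ord_E\Xi+(1-\epsilon(E))(1-\ord_E\Gamma).
\end{equation}

Compactify $Z$ with an ample divisor at infinity. Compactify $W$ over it by means of a multiple of $H$, and resolve outside $W$. Then $H$ extends to an ample $\Q$-divisor and the closure of $\Gamma$ has snc support. After adding a multiple of the divisor at infinity to $H$, the divisor $\Xi$ extends as well. So we may assume that $Z$ is a point.

By \cite[Theorem 1.3]{CP}, if the log canonical divisor of a projective log smooth pair is pseudo-effective, then so is the determinant of every quotient of its orbifold cotangent bundle. Apply this to the sum of $\Gamma$ and a general member of $|H|_\Q$, and to the quotient defined by $\F$. It follows that $\Lambda$ is pseudo-effective. After enlarging $H$ slightly, $\Lambda$ is big. From now on suppose that \eqref{goal} fails.

\step2 We construct a sequence of K\"ahler metrics.

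Fix smooth hermitian metrics on all line bundles that occur. For $C=\sum c_jC_j$ write $|s_C|=\prod|s_{C_j}|^{c_j}$, where $s_{C_j}$ is the canonical section. Let $\omega_H\in c_1(H)$ be a K\"ahler form. Let $\theta\in c_1(\Lambda)$ be the sum of $\omega_H$ and the curvature forms of $K_\F$ and $B$. There is a smooth volume form $dV$ such that
\[
\nu=|s_\Xi|^2|s_\Gamma|^{-2}dV
\]
is a probability measure with $\Ric\nu=\omega_H$ away from $\Gamma+\Xi$. Its density is in $L^p$ for some $p>1$. By Skoda's uniform integrability theorem there are $\alpha,C>0$ such that
\begin{equation}\label{skoda}
\int e^{-\alpha\chi}\,d\nu\le C\quad\text{for all $\theta$-psh $\chi$ with }\sup\chi\ge-1 .
\end{equation}

For each $i\ge1$ apply Lemma \ref{fujita} with $\eta=1/i$ and with $\mu$ a log resolution of $\Gamma+\Xi$. We mostly omit the index $i$. Constants called $C$ or $C_b$ do not depend on $i$, and $o(1)$ refers to $i\to\infty$.

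The $\theta$-psh functions $\chi$ with $\mu^*(\theta+dd^c\chi)\ge[N]$ correspond to psh weights on $P$. The upper envelope of those with $\chi\le0$ is a continuous psh weight on this ample class, so it is a uniform limit of smooth strictly psh weights. Hence there are $\chi_0\le0$ and a K\"ahler form $\omega_P$ with $\mu^*(\theta+dd^c\chi_0)=\omega_P+[N]$, such that all these $\chi\le0$ satisfy $\chi\le\chi_0+1$. If $\psi$ is $\omega_P$-psh and $\sup\psi=0$, it follows that $-1\le\sup(\chi_0+\psi)\le0$. So \eqref{skoda} gives
\begin{equation}\label{skoda2}
\int e^{-\alpha\psi}\,d\nu\le C .
\end{equation}
Let $g\le b$ be a probability density for $\nu$. By \cite[Theorem A]{DGG}, the solution of $(\omega_P+dd^c\psi)^n=P^n g\nu$ with $\sup\psi=0$ is bounded in terms of $n$, $b$ and the constants in \eqref{skoda2} alone.

Give $W'$ the orbifold structure of order $m$ along the strict transform of $S$. Write $\mu^*\nu=\prod_j|s_j|^{-2\gamma_j}dV'$, where $dV'$ is a smooth orbifold volume form and the $s_j$ define the components $C_j$ of an snc divisor. Let $\sum d_jC_j$ be the sum of $\mu_*^{-1}B$ and the reduced exceptional divisor. Then $\gamma_j\le d_j$ and $\gamma_j<1$. For $\delta>0$ let $\nu_\delta$ be the probability measure proportional to $\prod(|s_j|^2+\delta)^{-\gamma_j}dV'$. As $\delta\to0$, its density on $W'$ converges to that of $\nu$ in some $L^{p'}$ with $p'>1$.

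Let $g$ be a smooth positive probability density for $\nu_\delta$. By Yau's theorem for orbifolds \cite{Fau} there is an orbifold K\"ahler metric
\[
\omega_g=\omega_P+dd^c\psi_g,\qquad \omega_g^n=P^ng\,\nu_\delta,\qquad\sup\psi_g=0 .
\]
Put $\omega=\omega_1$ and $\varphi=\chi_0+\psi_1$. Away from the $C_j$ we have $\Ric\omega=\omega_H+\sum\gamma_j\beta_j$, where
\[
\beta_j=dd^c\log\Bigl(1+\frac{\delta}{|s_j|^2}\Bigr)\ge\frac{\delta}{|s_j|^2+\delta}\,\Theta_j
\]
and $\Theta_j$ is the curvature form of $C_j$. Let $\rho$ be a large multiple of $\sum_j\delta/(|s_j|^2+\delta)$, with a factor independent of $\delta$. Then
\begin{equation}\label{beta}
\beta:=\omega_H+\sum d_j\beta_j+\rho\,\omega_P\quad\text{satisfies}\quad\beta\ge0\ \text{ and }\ \beta\ge\Ric\omega .
\end{equation}
We choose $\delta=\delta_i$ so small that the following hold.
\begin{enumerate}
\item[(A)] $\nu_\delta-\nu\to0$ in total variation, and $\sum d_j\log(1+\delta/|s_j|^2)\to0$ in measure on $W$.
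\item[(B)] $\|\psi_g\|_\infty\le C_b$ whenever $g\le b\le i$.
\item[(C)] $\int\rho\,\omega_P\wedge\omega^{n-1}=o(1)$.
\end{enumerate}
For (B), combine the bound for $\nu$ with Ko{\l}odziej's stability theorem \cite{Kol} on the fixed manifold $W'$: densities which are bounded in $L^{p'}$ and close in $L^1$ have uniformly close solutions. For (C), the potentials $\psi_1$ are bounded, so the Chern--Levine--Nirenberg inequality bounds $\int\bigl|\log|s_j|\bigr|\,\omega_P\wedge\omega^{n-1}$ independently of $\delta$. Hence the integral in (C) tends to zero with $\delta$.

\step3 We derive a differential inequality.

Let $\xi$ be the section of $\bigwedge^rT_W\otimes K_\F$ which defines $\F$. On a dense Zariski open set $W^\circ\subset W'$ the function
\[
u=\log|\xi|_\omega^2+\log|s_B|^2-\varphi+\sum d_j\log\bigl(1+\delta/|s_j|^2\bigr)
\]
is smooth. If $\xi_0$ is a local generator of $\det\F$, then
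\[
dd^cu=dd^c\log|\xi_0|^2_\omega+\beta-\omega-\rho\,\omega_P .
\]
Curvature decreases in subbundles, so by \eqref{beta}
\[
\tr_\omega dd^c\log|\xi_0|_\omega^2\ge-\tr_\omega(\Ric\omega|_\F)\ge-\tr_\omega\beta .
\]
Thus $(dd^cu+\omega+\rho\,\omega_P)\wedge\omega^{n-1}\ge0$ on $W^\circ$.

Put $R=N+2K_{W'/W}$. On $W'$ the poles of $\xi$ are bounded by $K_{W'/W}$, since $\xi$ can be viewed as a twisted $(n-r)$-form. No further poles appear in the orbifold charts, because $S$ is invariant. The reduced exceptional divisor is also bounded by $K_{W'/W}$, and $\varphi-\log|s_N|^2$ is bounded. Hence $u+\log|s_R|^2$ is bounded above.

For $k\in\mathbb N$ put $\Omega_k=\{u>k\}$ and $u_k=\max\{u-k,0\}$. Apply Kato's inequality on $W^\circ$. The function $u_k+\log|s_R|^2$ is bounded above, so the resulting inequality extends across the analytic set $W'\setminus W^\circ$. This gives, on the compact orbifold,
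\begin{equation}\label{kato}
(dd^cu_k+[R])\wedge\omega^{n-1}\ge-\mathbf 1_{\Omega_k}\,\omega^n-\rho\,\omega_P\wedge\omega^{n-1}.
\end{equation}

\step4 Pass to a subsequence so that $v(k)=\lim_i\nu_\delta(\Omega_k)$ exists for all $k$. We show that $v(k)\to0$, and that $v(k)\ge e^{-Ck}$ for large $k$.

The functions $\tr_{\omega_H}\omega$ and $\varphi$ are bounded in $L^1(W)$, and $|\xi|^2_\omega\le C(\tr_{\omega_H}\omega)^r$. Together with (A) this gives $v(k)\to0$.

For the lower bound take coordinates at a general point of $E=\{z_1=0\}$. Put $\gamma=\ord_E\Gamma$, $a=1-\gamma+\ord_E\Xi$ and $\epsilon=\epsilon(E)$. Use the flat metric and the Lebesgue measure $d\lambda$ of the coordinates $(\log z_1,z_2,\dots,z_n)$. On the shell $T_\ell=\{e^{-\ell-1}\le|z_1|^2\le e^{-\ell}\}$ the measure $\nu$ is comparable to $e^{-a\ell}d\lambda$. By \eqref{skoda} and Jensen's inequality, $\int|\varphi|\,d\lambda\le C\ell$ on a slightly larger shell. Integrating by parts against a cutoff function gives $\int_{T_\ell}\tr\omega\,d\lambda\le C\ell$.

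Fix $\ell$ and let $i$ be large. By this bound and (A), on at least half of $T_\ell$ we have $\tr\omega\le C\ell$ and $\det\omega\ge e^{-a\ell}/C$. There, the product of any $r$ eigenvalues of $\omega$ is at least $e^{-a\ell}/(C\ell^n)$. The flat norm of $\xi$ is comparable to $|z_1|^{-\epsilon}$, so
\[
\log|\xi|^2_\omega\ge(\epsilon-a)\ell-n\log\ell-C .
\]
Also $\log|s_B|^2\ge-\epsilon\gamma\ell-C$. Since $\ord_EN\ge\sigma_E(\Lambda)$, the functions $\varphi-\sigma_E(\Lambda)\log|s_E|^2$ are psh with respect to a fixed form. They are bounded in $L^1$, hence uniformly bounded above. So $-\varphi\ge\sigma_E(\Lambda)\ell-C$ on $T_\ell$. Altogether $u\ge\kappa\ell-n\log\ell-C$ on half of $T_\ell$, where
\[
\kappa=\sigma_E(\Lambda)-\ord_E\Xi-(1-\epsilon)(1-\gamma).
\]
As \eqref{goal} fails, $\kappa>0$. Taking $\ell=2k/\kappa$ proves the lower bound.

\step5 We show that $v(k)$ decays faster than any exponential.

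Fix a large $k$ and write $v_i=\nu_\delta(\Omega_k)$. Choose a compact subset of $\Omega_k$ carrying at least half of $\int u_k\,d\nu_\delta$. Choose a smooth positive probability density $g\le2/v_i$ which is at least $1/(2v_i)$ on this subset. Put $f=\psi_1-\psi_g+C_1$, with $C_1$ as in (B). Then $f\ge0$ and $dd^cf=\omega-\omega_g$. Since $v(k)>0$, the function $f$ is bounded independently of $i$ for large $i$. By \eqref{skoda2} and (A) we have $\int e^{\alpha f}d\nu_\delta\le C$ for large $i$, with $C$ independent of $k$.

Integrate \eqref{kato} against $f$. Using $R\cdot P^{n-1}=o(1)$ and (C), we get
\[
\int u_k\,(\omega_g-\omega)\wedge\omega^{n-1}\le\int_{\Omega_k}f\,\omega^n+o(1).
\]
On the left, $\omega_g\wedge\omega^{n-1}\ge g^{1/n}\omega^n$ by the arithmetic--geometric mean inequality. On the right we use Jensen's inequality. After division by $P^n$ this gives
\[
\Bigl(\tfrac12(2v_i)^{-1/n}-1\Bigr)\int u_k\,d\nu_\delta\le\frac{v_i}{\alpha}\log\frac{C}{v_i}+o(1).
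\]
Since $u_k\ge1$ on $\Omega_{k+1}$, letting $i\to\infty$ shows that $v(k+1)\le v(k)^{1+1/(2n)}$ for all large $k$. This contradicts Step 4.
\end{proof}

\subsection{Proof of Theorem \ref{mono}}
Given $t<s$, we put
\[
c=t/(s-t),\qquad D=K_0+cK_s=(1+c)K_t .
\]
Note that $a_0+ca_s=(1+c)a_t$. The following construction is used in the rest of the paper.

\begin{say}[The auxiliary generalized pair]\label{aux}
Let $H$ be zero or ample on $X$. Suppose that $h^*(K_s+H)\sim P+N$ with $P$ NQC and $N\ge0$. We may take $h\colon W\to X$ so high that $\M$ descends to $W$, and that $N$, $h_*^{-1}\Delta$ and the exceptional divisor together have snc support. Let $\Gamma$ have coefficient one along the exceptional divisors, and coefficient $\min\{1,\ord_E\Delta+c\ord_EN\}$ along every other prime divisor $E$. Then
\begin{equation}\label{Q}
\begin{split}
Q&:=K_W+\Gamma+\M_W+cP\sim h^*(D+cH)-F,\\
\ord_EF&=c\ord_EN-a_0(E)+a_\Gamma(E),
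\end{split}
\end{equation}
where $a_\Gamma$ is the log discrepancy of $(W,\Gamma)$ and $E$ is any prime divisor over $W$. We have $h_*F\ge0$ and $\Supp F\subset\lfloor\Gamma\rfloor$. When $K_t$ is pseudo-effective, put
\[
m(E)=a_0(E)-c\ord_EN+\sigma_E(D+cH).
\]
If $m\ge0$, then Lemma \ref{sub}(2) shows that $Q$ is pseudo-effective and that
\begin{equation}\label{m}
\sigma_E(Q)=\sigma_E(D+cH)-\ord_EF=m(E)-a_\Gamma(E).
\end{equation}
\end{say}

\begin{proof}[Proof of Theorem \ref{mono}]
Fix an ample divisor $H$ on $X$. Put $\vartheta=t/s=c/(1+c)$ and $b_t^\tau(E)=a_t(E)+\sigma_E(K_t+\tau H)$, and define $b_s^\tau$ likewise. These functions do not increase with $\tau$. Call $\tau>0$ \emph{admissible} if $K_s+\tau H$ is big and $c\,b_s^\tau\le(1+c)\,b_t^{\vartheta\tau}$. Since $a_0\ge0$, every $\tau$ for which $K_s+\tau H$ is ample is admissible. We claim that for admissible $\tau$,
\begin{equation}\label{claim}
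K_s+\vartheta\tau H\text{ is pseudo-effective and }b_s^{\vartheta\tau}\le b_t^{\vartheta\tau}.
\end{equation}
Granting this, every $\tau'\in(\vartheta\tau,\tau)$ is admissible, because
\[
c\,b_s^{\tau'}\le c\,b_s^{\vartheta\tau}\le c\,b_t^{\vartheta\tau}\le(1+c)\,b_t^{\vartheta\tau'}.
\]
The last step uses $a_t\ge0$. So all $\tau>0$ are admissible, and the theorem follows from \eqref{claim} as $\tau\to0$.

To prove \eqref{claim}, fix $E$. Apply Lemma \ref{approx} to $K_s+\tau H$, and then apply \ref{aux} with $\tau H$ in place of $H$, on a model $W$ containing $E$. Admissibility gives $m(C)\ge-c\eta\ord_CG$ for all $C$. So $F-c\eta h^*G\le F_1$, where $F_1$ has coefficients $\min\{\ord_CF,\sigma_C(D+c\tau H)\}$. Applying Lemma \ref{sub}(2) to $F_1$, we see that $Q_\eta=Q+c\eta h^*G$ is pseudo-effective and
\[
\sigma_E(Q_\eta)\le\sigma_E(D+c\tau H)-\ord_EF+c\eta\ord_EG .
\]
Let $\Lambda_\eta=K_{\F_W}+\Gamma^{\nv}+\M_W+cP+c\eta h^*G$ and $R=(1-s)Q_\eta+s\Lambda_\eta$. Put $w(E)=1-s+s\epsilon(E)$. By Theorem \ref{key}, $R$ is pseudo-effective and
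\[
\sigma_E(R)+w(E)a_\Gamma(E)\le\sigma_E(Q_\eta)+a_\Gamma(E).
\]
On the other hand $R\sim h^*D_\eta-F'$, where $D_\eta=(1+c)K_s+c\tau H+c\eta G$ and
\[
\ord_CF'=c\ord_CN-a_s(C)+w(C)a_\Gamma(C)\qquad(C\subset W).
\]
If $C$ is not exceptional, this equals $c\ord_CN-w(C)(\ord_C\Gamma-\ord_C\Delta)\ge0$. By Lemma \ref{sub}(1), $D_\eta$ is pseudo-effective and $\sigma_E(D_\eta)\le\sigma_E(R)+\ord_EF'$. Combining these inequalities with \eqref{Q} gives
\[
a_s(E)+\sigma_E(D_\eta)\le a_0(E)+\sigma_E(D+c\tau H)+c\eta\ord_EG .
\]
Let $\eta\to0$, add $ca_s(E)$ to both sides, and divide by $1+c$. This is \eqref{claim}.
\end{proof}

\section{Minimal model program on fiber spaces}\label{sec4}

In this section we settle case (b). Theorem \ref{key} is used a second time, for the foliation given by the Iitaka fibration. It replaces the canonical bundle formula in \cite[Section 3]{Has}.

\begin{prop}\label{klt}
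Suppose that $\pi$ is a contraction, that $\A_0$ is klt and that $\A_s$ is lc, where $t<s\le1$. If $\A_t$ has a good minimal model over a non-empty open set $U\subset Z$, then it has one over $Z$.
\end{prop}

\begin{proof}
Put $\delta=1/(2+2c)$, so that $a_t\ge2\delta a_0$. As $\A_0$ is klt, for any effective $\R$-Cartier divisor $G$ on a model of $X$ the function $\ord_EG$ is bounded by a multiple of $a_0(E)$.

\step1 For every ample $H$ we can carry out \ref{aux} so that $m\ge\delta a_0$.

Indeed, apply Theorem \ref{mono} after adding $(t/s)H$ to the nef part. It gives
\[
a_0(E)-c\,\sigma_E(K_s+H)+\sigma_E(D+cH)\ge a_t(E)\ge2\delta a_0(E).
\]
Now apply Lemma \ref{approx} to $K_s+H$ with $c\eta\ord_EG\le\delta a_0(E)$. The function $m$ does not change if we replace $W$ by a higher model and pull back $P$ and $N$.

\step2 We pass to the Iitaka fibration.

Let $X'_U$ be the given good minimal model and $X'_U\to V_U$ the contraction defined by its canonical divisor. It extracts no divisor, since $a_t>0$. Apply \cite[Theorem 2.1 and Remark 4.5]{AK} to compactifications. We obtain a projective birational morphism $p\colon Y\to X$ and an equidimensional contraction $f\colon Y\to V$ over $Z$, with $Y$ $\Q$-factorial and $V$ smooth, which over $U$ dominates $X'_U\to V_U$ birationally. Put
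\[
E_Y=\sum_{C\text{ $p$-exceptional}}a_0(C)\,C,\qquad D_Y=p^*D+E_Y .
\]
Over $U$, the divisor $D_Y$ is equivalent to the pullback of an ample divisor on $V_U$ plus an effective divisor exceptional over $X'_U$. Extend this relation over $Z$ and move the largest possible pullback into the first summand. We get
\[
D_Y\sim f^*D_V+N_Y,
\]
where $D_V$ is big and $N_Y$ satisfies the hypotheses of Lemma \ref{degen}.

Let $a_V$ be the log discrepancy of $V$. If $E$ is a prime divisor over $Y$ which is vertical over $V$, then $\ord_E$ restricts to $e_E\ord_T$ for a prime divisor $T$ over $V$ and an integer $e_E\ge1$. Put $a_V(E)=e_Ea_V(T)\ge1$.

\step3 Let $G$ be an effective ample Cartier divisor on $V$, and choose $\gamma>0$ with $\gamma\ord_Ef^*G\le\delta a_0(E)$ for all $E$. We claim that $D_V-K_V$ is pseudo-effective, and that for all $T$ over $V$
\begin{equation}\label{cbf}
\sigma_T(D_V-K_V)\le\sigma_T(D_V)+a_V(T)-\gamma\ord_TG .
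\end{equation}

There is nothing to prove if $V$ is a point. Otherwise fix a vertical $E$ and an ample $H$ on $X$. Take $W$ as in Step 1, dominating $Y$ and containing $E$, such that $\Gamma+E+f^*G$ has snc support. We write $f$ also for $W\to V$. Let $\Gamma'$ be obtained from $\Gamma$ by raising to one the coefficients of the components $C$ of $E+f^*G$. By \eqref{m}, with sums over these $C$,
\[
Q+\Gamma'-\Gamma=\Bigl(Q-\sum\sigma_C(Q)C\Bigr)+\gamma f^*G+\Bigl(\sum m(C)C-\gamma f^*G\Bigr).
\]
The first term is pseudo-effective with $\sigma_E=0$, the second is nef, and the third is effective. Apply Theorem \ref{key} to $(W,\Gamma')$ and the foliation $\mathcal G$ induced by $f$. With $\Gamma^h$ the horizontal part of $\Gamma$, the divisor $\Lambda=K_{\mathcal G}+\Gamma^h+\M_W+cP$ is pseudo-effective and
\[
\sigma_E(\Lambda)\le m(E)-\gamma\ord_Ef^*G .
\]

The pullback of a local volume form of $V$ vanishes to order $a_V(C)-1$ along each vertical prime divisor $C\subset W$. Hence $K_{\mathcal G}=K_W-f^*K_V-\sum(a_V(C)-1)C$. By \eqref{Q},
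\[
\Lambda\sim h^*(D+cH)-f^*K_V-F'',
\]
where $F''$ agrees with $F$ along horizontal divisors, and has coefficient $c\ord_CN-a_0(C)+a_V(C)$ along vertical ones. The sum of $E_Y$ and the pushforward of $F''$ to $Y$ is effective. Apply Lemma \ref{sub}(1) to $W\to Y$ and let $H\to0$. We find that $D_Y-f^*K_V$ is pseudo-effective and
\[
\sigma_E(D_Y-f^*K_V)\le\sigma_E(D_Y)+a_V(E)-\gamma\ord_Ef^*G .
\]
By Lemma \ref{degen}, $f^*(D_V-K_V)$ is pseudo-effective, and $\sigma_E(f^*(D_V-K_V))/e_E$ is at most the right hand side of \eqref{cbf}. This holds for every $E$ over $T$.

To descend to $V$, take smooth models $W\to V'$ with $T\subset V'$. Add a small ample divisor to $f^*(D_V-K_V)$. Choose an effective member whose multiplicities along the finitely many $E\subset W$ over $T$ are nearly minimal. Restrict it to a general complete intersection which is generically finite over $V'$, push forward, and divide by the degree. The resulting divisor has multiplicity along $T$ at most the largest of the multiplicities divided by $e_E$. Letting the ample divisor tend to zero proves the claim.

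\step4 We show that $D$ has a semi-ample Zariski decomposition.

The divisor $2D_V-K_V$ is big. Let $G$ be given by Lemma \ref{approx} for this divisor, take $\gamma$ as in Step 3, and let $\eta<\gamma$. On a log resolution $\mu\colon V'\to V$ we get $\mu^*(2D_V-K_V)\sim P'+N'$. Thus $2\mu^*D_V\sim K_{V'}+B+P'$ with $B=N'-K_{V'/V}$. By \eqref{cbf}, for $T\subset V'$,
\[
\ord_TB-2\sigma_T(D_V)\le1-(\gamma-\eta)\ord_TG .
\]
If $\ord_TG=0$, then $\ord_TN'=0$ and $\ord_TB\le0$. So the divisor $\Theta$ with coefficients $\max\{0,\ord_TB-2\sigma_T(D_V)\}$ is a klt boundary. Lemma \ref{sub}(2) applies to $2D_V$ and $B-\Theta$. Hence $K_{V'}+\Theta+P'$ is big, and Theorem \ref{known}(1) yields a semi-ample Zariski decomposition $P_V+N_V$ of $D_V$.

The divisor $N_V$ is exceptional over the ample model of $P_V$. So its pullback to a model of $Y$ is very exceptional over that ample model. By Lemma \ref{degen}, the decomposition pulls back to a Zariski decomposition of $f^*D_V$. Applying Lemma \ref{degen} to $N_Y$ and removing $E_Y$, we obtain a semi-ample Zariski decomposition $P_0+N_0$ of $D$.

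\step5 We contract $N_0$.

Choose $l>0$ with $lP_0\sim\sum\alpha_jP_j$, where the $P_j$ are Cartier and free over $Z$ and $\alpha_j>2\dim X$. Choose $\eta\in(0,1)$ with $\eta\ord_EN_0<\delta a_0(E)$ for all $E$. For a small ample $H$, the pullback of every effective divisor equivalent to $(1+l)D+cH$ contains $(1+l-\eta)N_0$. Take $W$ and $Q$ as in Step 1 for this $H$, with $P_0$ and $N_0$ defined on $W$. Then
\[
Q^\sharp=Q+lP_0\sim h^*((1+l)D+cH)-F-lN_0
\]
is big. By Lemma \ref{sub}(1) and \eqref{m}, for $E\subset W$,
\[
(1-\eta)\ord_EN_0-\ord_EF\le\sigma_E(Q^\sharp)\le\ord_EN_0-\ord_EF .
\]
If $E\subset\lfloor\Gamma\rfloor$, the left hand side is at least $m(E)-\eta\ord_EN_0>0$. For all other $E$ we have $\ord_EF=0$. As $h_*F\ge0$, it follows that $\sigma_E(Q^\sharp)>0$ if and only if $E$ is $h$-exceptional or a component of $N_0$.

This remains true if we lower the coefficients of $\lfloor\Gamma\rfloor$ slightly. Theorem \ref{known}(1) then gives an MMP $W\dashrightarrow X'$ contracting exactly these divisors. By the bound on the lengths of extremal rays, all its steps are $P_j$-trivial. So $P_0$ descends to a semi-ample divisor on $X'$, which is equivalent to $(1+c)K'_t$. The map $X\dashrightarrow X'$ extracts nothing, and it contracts only divisors with $\sigma_E(K_t)>0$. Thus $X'$ is a good minimal model of $\A_t$.
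\end{proof}

\section{Proof of main results and other results}\label{sec5}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

\begin{prop}\label{model}
Suppose that $\A_t$ is lc, $t<1$, $K_t$ is pseudo-effective, and (a) or (c) holds. Then $\A_t$ has a log minimal model $X'$ which carries an NQC lc generalized pair such that
\begin{itemize}
\item its canonical divisor is equivalent to a positive multiple of $K'_t$, and
\item its log discrepancies are at least $b_t$.
\end{itemize}
\end{prop}

\begin{proof}
\step1 Assume (c). Apply \ref{aux} with $H=0$ to the Zariski decomposition of $K_s$. Where $b_t$ is finite, Theorem \ref{mono} gives
\[
m=(1+c)b_t-c\,b_s\ge b_t\ge0,
\]
and elsewhere $m=\infty$. So \eqref{m} holds. Let $W\dashrightarrow X'$ be a minimal model for $Q$, as in Theorem \ref{known}(2). The generalized pair on $X'$ has log discrepancies $m\ge b_t$.

If a component $E$ of $\lfloor\Gamma\rfloor$ survives on $X'$, then $m(E)=0$. Hence $a_t(E)=\sigma_E(D)=0$, and $\ord_EF=0$ by \eqref{m}. So $X\dashrightarrow X'$ extracts only divisors with $a_t=0$, and $F$ is contracted. Thus the pushforward of $Q$ is equivalent to $(1+c)K'_t$. By \eqref{m}, its pullback is the positive part of a Zariski decomposition of $D$, so $a'_t=b_t$. A contracted divisor $E\subset X$ has $\sigma_E(D)\ge\sigma_E(Q)>0$. Therefore $X'$ is a log minimal model.

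\step2 Assume (a). We reduce to a toroidal model.

By \cite[Theorem 1.1]{ADK} there are a resolution $h\colon W\to X$ and a dominant toroidal morphism $f\colon(W,\Sigma)\to(T,\Sigma_T)$ of log smooth pairs which induces $\F_W$. We may assume that $T$ is projective, that $\M$ descends to $W$, and that $\Sigma$ contains $\Delta_W=h_*^{-1}\Delta+\operatorname{Exc}(h)$. The sheaf $\F_W\cap T_W(-\log\Sigma)$ is the kernel of a surjection onto $f^*T_T(-\log\Sigma_T)$, so it is a subbundle. With $\Sigma^v$ the vertical part of $\Sigma$, this gives
\[
K_{\F_W}=K_W+\Sigma^v-f^*(K_T+\Sigma_T).
\]
At the generic point of any divisor $E$ over $W$, a vector field tangent to both the foliation and $E$ maps into this subbundle. Taking determinants shows that the structures defined by $(W,\F_W,\Delta_W,\M)$ are lc for all parameters. Compare \cite{ACSS}.

At the parameter $t$ the canonical divisor on $W$ is $h^*K_t+\sum a_t(E)E$, summed over the exceptional divisors. So the function $b_t$ is unchanged, and a log minimal model of this structure is one of $\A_t$. By Step 1 it is enough to show that $\Lambda=K_{\F_W}+\Delta_W^{\nv}+\M_W$ has an NQC Zariski decomposition over $Z$.

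\step3 We construct this decomposition.

By Theorem \ref{mono}, $\Lambda$ is pseudo-effective. Over $Z\times T$ it is equivalent to the canonical divisor of the generalized pair $(W,\Delta_W^{\nv}+\Sigma^v,\M)$. Theorem \ref{known}(2) gives a minimal model, and so a Zariski decomposition $P+N$ of $\Lambda$ over $Z\times T$. By \cite[Proposition 3.16]{HanLi}, this generalized pair is a convex combination of nearby rational ones with the same $\Sigma^v$ and the same minimal model. It suffices to treat each of these. So we may assume that $P$ is rational, and we must show that it is nef over $Z$.

By the bound on the lengths of extremal rays, $P+f^*H_T$ is nef over $Z$ for a sufficiently ample $H_T$. Let $E$ be any divisor over $W$. Take a higher toroidal model $f'\colon(W',\Sigma')\to(T',\Sigma_{T'})$ as in Step 2, on which $P$ and $N$ are defined and $E\subset\Sigma'$. The corresponding divisor $\Lambda'$ is the pullback of $\Lambda$ plus an effective exceptional divisor $F_0$. After adding a general, sufficiently ample divisor to $\Sigma_{T'}$,
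\[
K_{W'}+\Delta_{W'}^{\nv}+\Sigma'^v+\M_{W'}=\Lambda'+f'^*(K_{T'}+\Sigma_{T'})
\]
is equivalent to the sum of a nef divisor and $N+F_0$. Theorem \ref{key} gives $\sigma_E(\Lambda')\le\ord_E(N+F_0)$, that is, $\sigma_E(\Lambda)\le\ord_EN$. The reverse inequality holds already over $Z\times T$. By Lemma \ref{sub}(2), all $\sigma_E(P)$ vanish, so $P$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Stein factorization we may assume that $\pi$ is a contraction. Case (b) is Proposition \ref{klt}. In cases (a) and (c), $K_t$ is pseudo-effective, and we take $X'$ as in Proposition \ref{model}. The positive part of a Zariski decomposition is unique, so $K'_t$ is semi-ample over $U$. An lc place $E$ of the generalized pair on $X'$ has $b_t(E)=0$, hence $a_t(E)=0$. So its image in $Z$ meets $U$. By Theorem \ref{known}(3), $K'_t$ is semi-ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
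Again we may assume that $\pi$ is a contraction. Since $-A$ is pseudo-effective, $A$ is vertical over $Z$. In case (b), a small $\Q$-factorialization of $X$ is a good minimal model over $Z\setminus\pi(\Supp A)$, and Proposition \ref{klt} applies.

In cases (a) and (c) take $X'$ as in Proposition \ref{model}. On a common resolution write $p^*K_t=q^*K'_t+N$. The effective divisor $p^*A+N$ is equivalent to $-q^*K'_t$. So it equals $q^*A'$ for an effective $A'\sim-K'_t$, and
\[
\ord_EA'=\ord_EA+\sigma_E(K_t)\le b_t(E)
\]
for all $E$. Hence $A'$ contains no lc center of the generalized pair on $X'$. As $-A'$ is nef, $\Supp A'$ is a union of fibers. Let $U$ be the complement of its image. Then $K'_t$ is trivial over $U$, and all lc centers meet the preimage of $U$. We conclude by Theorem \ref{known}(3).
\end{proof}

\subsection{Proof of other results}

\begin{proof}[Proof of Corollary \ref{flip}]
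Take $h\colon W\to X$ as in Step 2 of the proof of Proposition \ref{model}. There $a_t$ is at least $1-t$ times the log discrepancy of $(W,\Delta_W)$. Choose a general $0\le A\sim-K_t$ such that $(W,\Delta_W+h^*A/(1-t))$ is lc. Then Theorem \ref{main1} applies, and the ample model of the good minimal model is the flip.
\end{proof}

\begin{proof}[Proof of Corollary \ref{down}]
The structure $\A_t$ is lc, and (c) holds with a semi-ample positive part $P$. In Step 1 of the proof of Proposition \ref{model} the nef part is then $cP$. So $X'$ is good by Theorem \ref{known}(2).
\end{proof}

\subsection{Examples}

\begin{exa}\label{cusp}
Let $X\to Z$ be the minimal resolution of the cusps of a Hilbert modular surface of neat level. Let $\Delta$ be the reduced exceptional divisor, let $\F$ be one of the two tautological foliations, and let $\M=0$. Then $\Delta$ is invariant, $\A_0$ and $\A_1$ are lc, and $K_0\sim0$. The divisor $K_1=K_\F$ is numerically trivial over $Z$, but it is not torsion on $\Delta$ \cite[IV.2]{McQ}. So for $0<t<1$ the structure $\A_t$ satisfies $(*)$ and has no good minimal model over $Z$. It has one over the complement of the cusps.
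\end{exa}

\begin{exa}\label{counter}
We show that Theorems \ref{main1} and \ref{main2} fail for $t=1$, with $\M=0$ and $\F$ algebraically integrable.

Let $T$ be a smooth projective curve of genus at least two. Let $S$ be a smooth affine curve with trivial canonical bundle, and let $x$ be a function on $S$ whose divisor is a point $o$. We choose them so that there is a line bundle $\mathcal N$ on $T\times S$ whose restriction to $T\times\{y\}$ is $\omega_T$ exactly when $y=o$. Put
\[
X=\operatorname{Spec}_{T\times S}\bigoplus_{j\ge0}\mathcal N^j,\qquad Z=\operatorname{Spec}H^0(X,\mathcal O_X).
\]
The projective birational morphism $\pi\colon X\to Z$ contracts the zero section $E$ onto $S$ and is an isomorphism elsewhere. Let $\F$ be induced by the smooth morphism $X\to T$. Then $K_\F+E$ is linearly trivial.

The scheme $C=2E\cap\{x=0\}$ has structure sheaf $\mathcal O_T\oplus\omega_T$. So the kernel of $\operatorname{Pic}C\to\operatorname{Pic}T$ is $H^1(T,\omega_T)=\mathbb C$. The fibers of $\pi$ have dimension at most one. Hence, after replacing $Z$ by an affine \'etale neighborhood of $o$, a non-zero element of this kernel extends to a line bundle $\mathcal L$ on $X$ \cite[21.9.12]{EGA}. Twisting by a pullback under the retraction onto $E$, which exists over the henselization, we may assume that $\mathcal L|_E$ is trivial.

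The group $H^1(E,\mathcal N^j)$ vanishes for $j\ge2$, and for $j=1$ it is killed by some $x^e$ with $e\ge1$. By the theorem on formal functions, $x^e$ lifts from $E$ to sections of $\mathcal L$ and of $\mathcal L^{-1}$. Let $A_+$ and $A_-$ be their divisors, and put
\[
\Delta=E+\tfrac1{2e}A_+,\qquad A=\tfrac1{2e}A_- .
\]
For each fiber $X_\tau$ of $X\to T$, the pair $(X,X_\tau+\Delta+A)$ is lc near $E$ by inversion of adjunction. Log canonicity of the fibers is an open condition, so after shrinking $Z$ these pairs are lc everywhere. The foliated log discrepancy of a divisor is its log discrepancy for $(X,\Delta+A)$ if it dominates $T$, and for $(X,X_\tau+\Delta+A)$ if it lies over $\tau$. Thus $(X,\F,\Delta+A)$ is lc, and $K_1+A\sim_\Q0$.

The divisor $K_1\sim_\Q\frac1{2e}\mathcal L$ is numerically trivial over $Z$. So the hypotheses of Theorem \ref{main1} other than $t<1$ hold. Those of Theorem \ref{main2} hold for $U=Z\setminus\pi(A_-)$, because $A_-$ is a union of fibers and contains no lc center. But $\mathcal L|_C$ has infinite order. Hence the nef divisor $K_1$ is not semi-ample over $Z$, and $\A_1$ has no good minimal model.
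\end{exa}

\end{document}
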